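\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\x}{\times}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[A $\Gtwo$-calibrated mapping torus with $b_1=1$]{A compact $\Gtwo$-calibrated manifold with $b_1=1$\\ from a Calabi--Yau automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

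\begin{abstract}
We give a short proof of a theorem of Fern\'andez, Fino, Kovalev and Mu\~noz: there is a compact formal $7$-manifold with fundamental group $\ZZ$, hence with $b_1=1$, which has a closed $\Gtwo$-structure but no torsion-free one. Our example is the mapping torus of an automorphism of a simply connected Calabi--Yau threefold. Its $\Gtwo$ form is given by a one-line formula. Both its formality and the absence of torsion-free structures are read off from the action of the automorphism on cohomology. We also exhibit on this manifold a $4$-dimensional family of associative $3$-tori and a coassociative torus fibration over $S^2\x S^1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $\Gtwo$-structure on a $7$-manifold is given by a $3$-form $\varphi$ which is equivalent, at each point, to the $3$-form of the octonionic cross product on $\RR^7$. Such a form determines a Riemannian metric and an orientation. The structure is \emph{closed}, or \emph{calibrated}, when $d\varphi=0$, and \emph{torsion-free} when $\varphi$ is parallel. In the latter case the holonomy lies in $\Gtwo$ and the metric is Ricci-flat \cite[Chapter 10]{Joyce}.

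Compact manifolds which have closed $\Gtwo$-structures but no torsion-free ones were first found by Fern\'andez, among nilmanifolds \cite{Fernandez} and solvmanifolds \cite{Fernandez-2}. These examples have $b_1>1$. Fern\'andez, Fino, Kovalev and Mu\~noz \cite{FFKM} obtained a formal example with $b_1=1$ and, more precisely, with fundamental group $\ZZ$. They divide a nilmanifold by an involution, deform the $\Gtwo$ form near the sixteen singular $3$-tori, and glue in Eguchi--Hanson spaces. They then compute the cohomology ring, and the minimal model up to degree three. Mart\'in-Merch\'an \cite{MM1,MM2} extended this resolution method and found, among other things, a non-formal example with $b_1=1$. Manero \cite{Manero} gave a formal solvmanifold with a closed $\Gtwo$-structure and $b_1=1$. It is aspherical, so its fundamental group is not $\ZZ$.

In this paper we reprove the existence theorem of \cite{FFKM} in full, using a different manifold. We construct \emph{a compact formal $7$-manifold $M$ with a closed $\Gtwo$-structure and with $\pi_1(M)=\ZZ$, which admits no torsion-free $\Gtwo$-structure and is not a product} (Theorem~\ref{th:main}). The proof involves no gluing of $\Gtwo$ forms, no estimates, and no computation of a cohomology ring or of a minimal model.

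We start with a compact K\"ahler threefold $X$ and an automorphism $f$ which preserves a holomorphic volume form $\Theta$. We do not ask $f$ to preserve any K\"ahler form. Since K\"ahler forms make up a convex cone, any of them can be joined to its pull-back by a path $\omega_t$, and
$$
\varphi=dt\wedge\omega_t+\Re\Theta
$$
is a closed $\Gtwo$ form on the mapping torus of $f$ (Proposition~\ref{prop:closed}). The mapping torus is formal if $f^*$ is diagonalizable on $H^*(X;\CC)$ (Proposition~\ref{prop:formal}). It has no Ricci-flat metric if $f^*$ has an eigenvalue off the unit circle (Lemma~\ref{lem:ricci}). It remains to find such a pair $(X,f)$ with $X$ simply connected, and a classical threefold provides one (Proposition~\ref{prop:X}).

The ingredients have the following origins. Closed $\Gtwo$ forms on $\RR\x X$ are described in terms of paths of forms on $X$ by Donaldson \cite{Donaldson}, who also uses convexity to glue them, and on mapping tori by Mart\'in-Merch\'an \cite[\S5]{MM2}. When $X$ is a torus, Proposition~\ref{prop:closed} is essentially Manero's construction from derivations in $\mathfrak{sl}(3,\CC)$ \cite{Manero-0,Manero}. Proposition~\ref{prop:formal} is a consequence of the naturality of the argument of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}. The link between the formality of a mapping torus and the Jordan blocks of its monodromy appears in \cite{PS,BFM}. The threefold $X$ is taken from Beauville \cite{Beauville}, and its automorphisms of infinite order are studied by Oguiso and Truong \cite{OT}. Our contribution is to observe that, taken together, these give the theorem of \cite{FFKM}. No result of \cite{FFKM} is used.

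The manifold of \cite{FFKM} also contains $3$-dimensional families of associative $3$-tori, and has a coassociative torus fibration over $S^2\x S^1$. In the last two sections, which are not needed for Theorem~\ref{th:main}, we show that $M$ has these features too, now with a $4$-dimensional family of tori (Propositions~\ref{prop:assoc} and~\ref{prop:coassoc}). We do not discuss the maximality and rigidity results of \cite{FFKM} for such submanifolds.

\section{Closed $\Gtwo$ forms on mapping tori}\label{sec:closed}

A $3$-form on a $7$-manifold is a \emph{$\Gtwo$ form} if each cotangent space has a basis $e^1,\dots,e^7$ in which it reads
\begin{equation}\label{eqn:model}
e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}.
\end{equation}
Here $e^{ijk}=e^i\wedge e^j\wedge e^k$. This is an open condition, and the associated metric is the one for which such bases are orthonormal \cite[\S10.1]{Joyce}.

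\begin{lemma}\label{lem:linear}
Let $V$ be a complex vector space of dimension $3$, with a positive $(1,1)$-form $\omega$ and a non-zero $(3,0)$-form $\Theta$. Then $dt\wedge\omega+\Re\Theta$ is a $\Gtwo$ form on $\RR\oplus V$.
\end{lemma}

\begin{proof}
Take unitary coordinates for $\omega$, and multiply them all by a suitable complex number. This gives coordinates with $\Theta=dz_1\wedge dz_2\wedge dz_3$ and $\omega=c\,\frac i2\sum dz_j\wedge d\bar z_j$, for some $c>0$. Putting $dz_j=e^{2j-1}+ie^{2j}$ and $e^7=c\,dt$, we get \eqref{eqn:model}.
\end{proof}

Let $f$ be a diffeomorphism of a compact connected manifold $X$. Its \emph{mapping torus} is the compact manifold
$$
X_f=(\RR\x X)/\la\tau\ra,\qquad \tau(t,x)=(t+1,f(x)).
$$
We identify the forms on $X_f$ with the $\tau$-invariant forms on $\RR\x X$. A \emph{holomorphic volume form} on a complex manifold is a nowhere vanishing holomorphic form of top degree. Such a form is closed.

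\begin{proposition}\label{prop:closed}
Let $X$ be a compact connected K\"ahler threefold with a holomorphic volume form $\Theta$, and let $f$ be a biholomorphism of $X$ with $f^*\Theta=\Theta$. Then $X_f$ has a closed $\Gtwo$ form.
\end{proposition}

\begin{proof}
Choose a K\"ahler form $\omega$, and a smooth compactly supported function $\chi\geq0$ on $\RR$ which is positive on $[0,1]$. The locally finite sum
$$
\omega_t=\sum_{n\in\ZZ}\chi(t+n)\,(f^n)^*\omega
$$
is a K\"ahler form for each $t$, and $f^*\omega_{t+1}=\omega_t$. Hence
\begin{equation}\label{eqn:phi}
\varphi=dt\wedge\omega_t+\Re\Theta
\end{equation}
is $\tau$-invariant. It is a $\Gtwo$ form by Lemma~\ref{lem:linear}. It is closed because $\Theta$ and each $\omega_t$ are closed on $X$, while the $t$-derivative of $\omega_t$ enters $d\varphi$ multiplied by $dt\wedge dt=0$.
\end{proof}

\section{Formality of mapping tori}\label{sec:formal}

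By a DGA we mean a graded commutative differential algebra over $\RR$. A connected manifold is \emph{formal} if its de Rham algebra is joined by a chain of quasi-isomorphisms of DGAs to a DGA with zero differential. This is equivalent to the definition by minimal models \cite[\S12]{FHT}. We use the following standard consequence of the $dd^c$-lemma, where $d^c=i(\bar\partial-\partial)$.

\begin{theorem}[{\cite[\S6]{DGMS}}]\label{th:DGMS}
Let $X$ be a compact K\"ahler manifold. Put $K=\ker d^c\subset\Omega^*(X)$ and $H=K/\im d^c$. Then $d$ induces the zero differential on $H$, and the inclusion and the projection
\begin{equation}\label{eqn:zigzag}
(\Omega^*(X),d)\longleftarrow(K,d)\longrightarrow(H,0)
\end{equation}
are quasi-isomorphisms of DGAs.
\end{theorem}

The operator $d^c$ depends only on the complex structure. Thus every biholomorphism of $X$ acts on the diagram \eqref{eqn:zigzag}, whether or not it preserves a K\"ahler form.

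\begin{proposition}\label{prop:formal}
Let $f$ be a biholomorphism of a compact connected K\"ahler manifold $X$. If $f^*$ is diagonalizable on $H^*(X;\CC)$, then $X_f$ is formal.
\end{proposition}

\begin{proof}
Let $C$ be any of the three DGAs in \eqref{eqn:zigzag}. Let $\widetilde C$ be the DGA of expressions $\alpha_t+dt\wedge\beta_t$, with $\alpha_t,\beta_t\in C$ depending smoothly on $t\in\RR$. Its differential and the action of $\tau$ are
\begin{align*}
d(\alpha_t+dt\wedge\beta_t)&=d\alpha_t+dt\wedge(\dot\alpha_t-d\beta_t),\\
\tau^*(\alpha_t+dt\wedge\beta_t)&=f^*\alpha_{t+1}+dt\wedge f^*\beta_{t+1}.
\end{align*}
Denote by $C_f$ the subalgebra of $\tau^*$-invariant elements, so that $\Omega^*(X)_f=\Omega^*(X_f)$. By Hodge theory, $K\to H$ can be identified with the harmonic projection, so it takes smooth families to smooth families. Hence \eqref{eqn:zigzag} induces morphisms of DGAs
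\begin{equation}\label{eqn:zigzag-f}
\Omega^*(X_f)\longleftarrow K_f\longrightarrow H_f.
\end{equation}

We claim that these are quasi-isomorphisms. The sequence
$$
0\longrightarrow C_f\longrightarrow\widetilde C\xrightarrow{\ \tau^*-1\ }\widetilde C\longrightarrow0
$$
is exact. Indeed, any $\gamma\in\widetilde C$ is a sum $\gamma_++\gamma_-$, with $\gamma_+=0$ for $t\leq0$ and $\gamma_-=0$ for $t\geq1$, and then $\tau^*-1$ maps the locally finite sum $\sum_{n\geq1}(\tau^*)^{-n}\gamma_+-\sum_{n\geq0}(\tau^*)^n\gamma_-$ to $\gamma$. Moreover, the inclusion $C\subset\widetilde C$ of the constant families is a quasi-isomorphism, by the usual homotopy operator $\alpha_t+dt\wedge\beta_t\mapsto\int_0^t\beta_s\,ds$. So we get the Wang sequence
\begin{equation}\label{eqn:wang}
H^{k-1}(C)\xrightarrow{f^*-1}H^{k-1}(C)\xrightarrow{\ \delta\ }H^k(C_f)\longrightarrow H^k(C)\xrightarrow{f^*-1}H^k(C),
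\end{equation}
which is exact and natural in $C$. The claim follows from Theorem~\ref{th:DGMS} and the five lemma.

Now take $C=H\cong H^*(X)$, and put $I=\ker(f^*-1)\subset H$. Then $I\oplus(dt\wedge I)$ is a subalgebra of $H_f$ with zero differential. For $h\in I$ we have $(\tau^*-1)(th)=h$, so $\delta h=[dt\wedge h]$. As $f^*$ is diagonalizable, $I$ projects isomorphically onto $\coker(f^*-1)$. Thus \eqref{eqn:wang} shows that the inclusion $I\oplus(dt\wedge I)\subset H_f$ is a quasi-isomorphism. Together with \eqref{eqn:zigzag-f}, this proves that $X_f$ is formal.
\end{proof}

\section{A Calabi--Yau threefold with an automorphism of infinite order}\label{sec:X}

Let $\zeta=e^{2\pi i/3}$, and consider the elliptic curve $E=\CC/\ZZ[\zeta]$ and the torus $T=E^3$. Multiplication by $\zeta$ has $|\zeta-1|^2=3$ fixed points on $E$, hence $27$ on $T$. Let $Y$ be the blow-up of $T$ at these points, and put
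$$
X=Y/\la\zeta\ra.
$$
The matrix
$$
A=\begin{pmatrix}1&0&0\\0&3&2\\0&1&1\end{pmatrix}\in\SL(3,\ZZ)
$$
has eigenvalues $1,\lambda,\lambda^{-1}$, where $\lambda=2+\sqrt3$. It acts on $T$ and commutes with $\zeta$. So it permutes the $27$ points, lifts to $Y$, and induces an automorphism $f$ of $X$. The following facts are well known (cf.\ \cite{Beauville,OT}), and we include their proofs.

\begin{proposition}\label{prop:X}
\leavevmode
\begin{enumerate}
\item $X$ is a compact K\"ahler threefold with an $f$-invariant holomorphic volume form $\Theta$.
\item $X$ is simply connected.
\item $f^*$ is diagonalizable on $H^*(X;\CC)$, and $\lambda^2$ is one of its eigenvalues.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The form $dz_1\wedge dz_2\wedge dz_3$ on $T$ is invariant under $\zeta$ and $A$, and $\la\zeta\ra$ acts freely on $Y$ away from the exceptional divisors. Centre the coordinates $z_j$ at a fixed point. The corresponding divisor is covered by the chart $(z_1,z_2,z_3)=(u,uv_1,uv_2)$ and its permutations. In this chart $\zeta$ acts by $(u,v_1,v_2)\mapsto(\zeta u,v_1,v_2)$. So $X$ is smooth, with local coordinates $(u^3,v_1,v_2)$, and
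$$
dz_1\wedge dz_2\wedge dz_3=\tfrac13\,d(u^3)\wedge dv_1\wedge dv_2
$$
extends to a holomorphic volume form $\Theta$ on $X$. Finally, $X$ is a quotient of the projective manifold $Y$ by a finite group. Hence it is projective, and so K\"ahler.

(2) Write $X=\widetilde Y/G$. Here $\widetilde Y$ is the blow-up of $\CC^3$ at the discrete set of points lying over the $27$ fixed points, which is simply connected, and $G$ is the group of maps $z\mapsto\zeta^kz+a$ with $a\in\ZZ[\zeta]^3$. By Armstrong's theorem \cite{Armstrong}, the quotient of a simply connected manifold by a properly discontinuous group is simply connected whenever the group is generated by elements having fixed points. Now $G$ is generated by the maps $z\mapsto\zeta z+a$, and each of them fixes pointwise the exceptional divisor over $a/(1-\zeta)$.

(3) With complex coefficients, $H^*(X)$ is the $\zeta$-invariant part of
$$
H^*(Y)=\textstyle\bigwedge^*H^1(T)\ \oplus\ \bigoplus_{j=1}^{27}\la[D_j],[D_j]^2\ra,
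$$
where the $D_j$ are the exceptional divisors. On the first summand $A^*$ is diagonalizable, because $A$ is. On the second it has finite order, because $A$ permutes the $D_j$. Hence its restriction $f^*$ to $H^*(X)$ is diagonalizable. If $y\neq0$ is a complex linear function on $\CC^3$ with $y\circ A=\lambda y$, then $[dy\wedge d\bar y]\in H^2(T)$ is a non-zero $\zeta$-invariant class with eigenvalue $\lambda^2$.
\end{proof}

\section{Topology of the mapping torus}\label{sec:topology}

The obstruction to torsion-free structures is a standard application of Bochner's theorem, which says that harmonic $1$-forms on a compact Ricci-flat manifold are parallel.

\begin{lemma}\label{lem:ricci}
Let $f$ be a diffeomorphism of a compact connected manifold $X$. If $X_f$ has a Ricci-flat metric, then every eigenvalue of $f^*$ on $H^*(X;\CC)$ has modulus $1$.
\end{lemma}

\begin{proof}
The harmonic representative of the non-zero class $[dt]$ is parallel, and we scale the metric so that it has length $1$. Its lift to $\RR\x X$ is $du$, where $u-t$ is a $\tau$-invariant function. Thus $u$ is proper and $u\circ\tau=u+1$. The gradient of $u$ is a complete parallel vector field of length $1$, so its flow $\Phi_s$ consists of isometries, and $u\circ\Phi_s=u+s$. It follows that the compact hypersurface $N=u^{-1}(0)$ is a deformation retract of $\RR\x X$. The isometry $\sigma=\Phi_{-1}\circ\tau$ preserves $N$ and is homotopic to $\tau$. Hence $f^*$ on $H^*(X)$ is conjugate to $\sigma^*$ on $H^*(N)$, and $\sigma^*$ preserves the $L^2$ inner product of harmonic forms on $N$.
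\end{proof}

From now on, $X$ and $f$ are those of Section~\ref{sec:X}, and $M=X_f$.

\begin{theorem}\label{th:main}
The compact $7$-manifold $M$ has a closed $\Gtwo$-structure, is formal, and has $\pi_1(M)=\ZZ$, so $b_1(M)=1$. It admits no Ricci-flat metric, and therefore no torsion-free $\Gtwo$-structure. Moreover, it is not a product of two manifolds of positive dimension.
\end{theorem}

\begin{proof}
We use the three parts of Proposition~\ref{prop:X}. By (1) and Proposition~\ref{prop:closed}, $M$ has a closed $\Gtwo$ form. By (2), $\RR\x X$ is the universal cover of $M$, so $\pi_1(M)=\la\tau\ra=\ZZ$. By (3) and Proposition~\ref{prop:formal}, $M$ is formal. By (3) and Lemma~\ref{lem:ricci}, it has no Ricci-flat metric.

Suppose that $M=P\x Q$, with factors of positive dimension. As $\pi_1(M)=\ZZ$, we may assume that $Q$ is simply connected. Then $H^*(X)\cong H^*(\widetilde P)\otimes H^*(Q)$, where $\widetilde P$ is the universal cover of $P$, and $\tau$ acts only on the first factor. Let $p$ and $q$ be the top degrees of these two factors, so that $p+q=6$. We have $q=\dim Q>0$, and $p>0$ because $\tau$ acts non-trivially. Since $H^1(X)=H^5(X)=0$, the first factor vanishes in degrees $1$ and $p-1$, and the second in degrees $1$ and $q-1$. So either $p=q=3$ and $H^2(X)=0$, or $\{p,q\}=\{2,4\}$ and $H^3(X)=0$. Both are impossible, because $X$ is K\"ahler and $\int_X\Re\Theta\wedge\Im\Theta\neq0$.
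\end{proof}

\begin{remark}
The proof applies equally to $X_{f^k}$, for every $k\geq1$. These manifolds have distinct homotopy types. Indeed, the largest modulus of an eigenvalue of a generator of $\pi_1(X_{f^k})$ on the cohomology of the universal cover is $R^k$, for a fixed $R>1$.
\end{remark}

\begin{remark}
Section~\ref{sec:X} is needed only to obtain the fundamental group $\ZZ$. For a formal example with $b_1=1$ and no torsion-free $\Gtwo$-structure, one can apply Propositions~\ref{prop:closed} and~\ref{prop:formal} and Lemma~\ref{lem:ricci} directly to the torus $T$ and the companion matrix of $x^3-x-1$. This matrix has determinant $1$ and distinct eigenvalues, one of which is real and greater than $1$. Since $1$ is not an eigenvalue, \eqref{eqn:wang} gives $b_1=1$. The result is a solvmanifold, as in \cite{Manero}.
\end{remark}

\section{Associative $3$-tori in $M$}\label{sec:assoc}

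An oriented $3$-plane is \emph{associative} if the $\Gtwo$ form restricts to its volume form. When the $\Gtwo$ form is closed, a compact submanifold with associative tangent spaces minimizes volume in its homology class \cite{HL}. In the setting of Lemma~\ref{lem:linear}, the plane $\RR\oplus L$ is associative for every complex line $L\subset V$. This is because the coordinates in that proof can be chosen with $L$ as the $z_1$-axis, and then \eqref{eqn:model} restricts to $e^{127}$.

\begin{proposition}\label{prop:assoc}
There is a closed $\Gtwo$ form $\varphi'$ on $M$, cohomologous and arbitrarily $C^0$-close to the form $\varphi$ in \eqref{eqn:phi}, for which an open subset of $M$ is foliated by a $4$-dimensional family of embedded associative $3$-tori.
\end{proposition}

\begin{proof}
The point $b=(0,\frac12)\in E^2$ is fixed by the lower $2\x2$ block of $A$, but not by $\zeta$. Hence $E\x U$ embeds in $X$, for a small neighbourhood $U$ of $b$. Take linear coordinates $y_1,y_2$ centred at $b$, such that $f(z_1,y_1,y_2)=(z_1,\lambda y_1,\lambda^{-1}y_2)$ and $\Theta=dz_1\wedge dy_1\wedge dy_2$. The functions
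$$
w_1=\lambda^{-t}y_1,\qquad w_2=\lambda^{t}y_2
$$
are $\tau$-invariant. So $(t,z_1,w)$ identifies an open subset of $M$ with the product of $S^1\x E$ and a small ball in $\CC^2$. In these coordinates,
$$
\Theta=dz_1\wedge dw_1\wedge dw_2+(\log\lambda)\,d(w_1w_2)\wedge dz_1\wedge dt.
$$
Let $\varrho$ be a smooth function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For small $\epsilon>0$, define
\begin{equation}\label{eqn:phi-prime}
\varphi'=\varphi-(\log\lambda)\,\Re\Big(d\big(\varrho(|w|/\epsilon)\,w_1w_2\big)\wedge dz_1\wedge dt\Big).
\end{equation}
The added term is exact and has $C^0$-norm $O(\epsilon)$, so $\varphi'$ is a closed $\Gtwo$ form for $\epsilon$ small. On $\{|w|<\epsilon/2\}$ we have
$$
\varphi'=dt\wedge\omega_t+\Re(dz_1\wedge dw_1\wedge dw_2).
$$
The first term depends only on the restriction of $\omega_t$ to the slices of constant $t$, on which $(z_1,w_1,w_2)$ are holomorphic coordinates. So, in the coordinates $(t,z_1,w)$, the form $\varphi'$ is again as in Lemma~\ref{lem:linear}. For $c\in\CC^2$ with $|c|<\epsilon/2$, the torus $\{w=c\}\cong S^1\x E$ has tangent spaces of the form $\RR\oplus L$, and hence it is associative.
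\end{proof}

\section{A fibration by coassociative tori}\label{sec:coassoc}

A $4$-dimensional submanifold is \emph{coassociative} if the $\Gtwo$ form restricts to zero on it.

\begin{proposition}\label{prop:coassoc}
There is a smooth map $M\to S^2\x S^1$ whose fibers outside three circles are $4$-tori. These tori, and the smooth parts of the remaining fibers, are coassociative for both $\varphi$ and $\varphi'$.
\end{proposition}

\begin{proof}
The map $E\to E/\la\zeta\ra$ has degree $3$ and three branch points, so $E/\la\zeta\ra\cong\CP^1$. The projection of $T$ onto its first factor induces a holomorphic map $\pi\colon X\to\CP^1$ with $\pi\circ f=\pi$. Away from the three branch points, $\pi$ is a submersion with fiber $E^2$. The required map is $[t,x]\mapsto(\pi(x),t+\ZZ)$. Each of its fibers is a complex surface, possibly singular, in a slice of constant $t$. By \eqref{eqn:phi} and \eqref{eqn:phi-prime}, both $\varphi$ and $\varphi'$ restrict to $\Re\Theta$ on such a slice, and a $(3,0)$-form vanishes on every complex surface.
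\end{proof}

\end{document}
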